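\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\bbI{\mathbb I}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cAL{\mathcal{AL}}
\def\ASp{\mathrm{ASp}}
\def\Symm{\mathrm{Symm}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sm{\smallskip}

\begin{document}

\title{The image of the Lagrangian Radon transform: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marmo, Michor and Neretin characterized the Lagrangian Radon transforms of
Schwartz functions on $\R^{2n}$, $n>1$, by a determinantal system of PDE.
We derive their theorem from the chain rule and one division by a
coordinate. The proof uses only two charts of the Lagrangian Grassmannian
and only $n(n-1)/2$ of the equations.
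\end{abstract}

\maketitle

\section{Introduction}

In quantum tomography one observes the integrals of a function on phase
space over affine Lagrangian subspaces; see \cite{MMN} and, for a recent
account, \cite{dG}. With more than one degree of freedom these data are
overdetermined, and one wants to know which data can occur. For Schwartz
functions the answer is the range theorem of Marmo, Michor and Neretin
\cite{MMN}.

The purpose of this note is to prove that theorem by elementary calculus.
The proof is self-contained. Its only tool is the Fourier inversion formula.

\section{Introducing the range problem}

\subsection*{The transform and its equations}
\emph{Throughout, $n>1$.} We write points of the symplectic space $\R^{2n}$
as pairs $(x,y)$ of vectors in $\R^n$. A real symmetric matrix $T=(t_{kl})$
and a vector $\tau\in\R^n$ give two affine Lagrangian subspaces,
$$
L[T,\tau]=\{x=Ty+\tau\},\qquad L^\vee[T,\tau]=\{y=Tx+\tau\}.
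$$
The Lagrangian Radon transform of $f\in\cS(\R^{2n})$ in flat coordinates is
\begin{equation}\label{eq:flat}
\cR_{flat}f(T,\tau)=\int_{\R^n}f(Ty+\tau,y)\,dy .
\end{equation}
The \emph{determinantal system} consists of the equations $DF=0$, where $D$
is any $3\times3$ minor of the symmetric matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
2\partial_{t_{11}}&\partial_{t_{12}}&\dots&\partial_{t_{1n}}&\partial_{\tau_1}\\
\partial_{t_{12}}&2\partial_{t_{22}}&\dots&\partial_{t_{2n}}&\partial_{\tau_2}\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
\partial_{t_{1n}}&\partial_{t_{2n}}&\dots&2\partial_{t_{nn}}&\partial_{\tau_n}\\
\partial_{\tau_1}&\partial_{\tau_2}&\dots&\partial_{\tau_n}&0
\end{pmatrix}.
\end{equation}
The principal minor with indices $k,l,n+1$ gives, after division by $-2$,
\begin{equation}\label{eq:principal}
\bigl(\partial_{\tau_l}^2\partial_{t_{kk}}
-\partial_{\tau_k}\partial_{\tau_l}\partial_{t_{kl}}
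+\partial_{\tau_k}^2\partial_{t_{ll}}\bigr)F=0,
\qquad 1\le k<l\le n.
\end{equation}
The range theorem says that the solutions of the system which are Schwartz
functions on the affine Lagrangian Grassmannian are exactly the functions
\eqref{eq:flat}; see Theorem~\ref{th:image}.

\subsection*{Earlier work}
Range theorems of this kind begin with John \cite{John}. For the $k$-plane
transform on the Schwartz space see Richter \cite{Richter} and Gonzalez
\cite{Gonzalez}. The determinantal system is due to Grinberg
\cite{Grinberg}. Its sufficiency is stated in \cite[Section 4]{MMN} and
proved in \cite[Section 5]{MMN}; we know of no other proof.

The general plan goes back to Helgason \cite{Helgason}; there is a summary
in \cite[Section 2]{GK}. The Fourier transform of the data along the fibers
descends to a function $\phi$ on the dual space, and the difficulty is the
regularity of $\phi$ at the origin. Helgason settles it by bounding the
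derivatives of $\phi$ near the origin with the help of moment conditions.
In \cite{MMN} the descent requires moving the system to other charts, which
rests on a separate invariance theorem. The origin is then treated by a
Taylor expansion, a $\mathbb Z^n$-grading of polynomials, complexification,
Hartogs' theorem and an estimate of the remainder.

\subsection*{The present proof}
We replace these steps by the identity
$$
\frac{\partial\phi}{\partial u_k}(Tv,v)
=\frac1{v_k}\,\frac{\partial}{\partial t_{kk}}\,\phi(Tv,v).
$$
For $n>1$ the numerator vanishes on the hyperplane $v_k=0$, so the quotient
is smooth. Hence the derivatives of $\phi$ inherit the regularity known for
$\phi(Tv,v)$, and one first-order computation (Lemma~\ref{l:derivative})
controls all orders, both at the origin and at infinity. The equations are
used in one chart only.

The rank argument in Section~\ref{s:theorem} and the matrices $S^{kl}$ in
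Lemma~\ref{l:descent} are taken from \cite{MMN}; we include the short
proofs. The division is Hadamard's lemma. As we recall it, the treatment of
$k$-planes by Richter and Gonzalez also proceeds by induction on the order
of the derivative and cancels singular factors by the mean value theorem.
Lemma~\ref{l:derivative} should be viewed as a relative of that idea. Our
contribution is its formulation in flat Lagrangian coordinates, where the
induction has no terms to keep track of, and the resulting proof.

\subsection*{Notation}
\begin{itemize}
\item Vectors are columns, $v^t$ is the transpose of $v$, and $e_k$ are the
standard basis vectors.
\item $\bbI$ is the identity matrix and $\|T\|$ is the operator norm.
\item $\Symm(n)$ is the space of real symmetric $n\times n$ matrices, with
coordinates $t_{kl}$, $k\le l$.
\item $\cL$ and $\cAL$ are the manifolds of linear and of affine Lagrangian
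subspaces of $\R^{2n}$. The first of them is compact.
\item $\ASp(2n,\R)$ is the group of affine symplectic transformations.
\end{itemize}

\section{Schwartz spaces. The range theorem}\label{s:theorem}

\subsection*{The space $\cS(\cAL)$}
Each element $X$ of the Lie algebra of $\ASp(2n,\R)$ defines vector fields
on $\R^{2n}$, $\cL$ and $\cAL$, all denoted by $X$. Let $d(L)$ be the
distance from the origin to $L\in\cAL$. As in \cite{MMN}, a smooth function
$\Phi$ on $\cAL$ belongs to $\cS(\cAL)$ if all functions
$$
(1+d)^M\,X_1\cdots X_m\Phi,\qquad M,m\ge0,
$$
are bounded.

Let $\cR_{comp}f(L)$ be the integral of $f$ over $L$ with respect to the
Euclidean volume. On $L[T,\tau]$ this volume is $\det(\bbI+T^2)^{1/2}dy$.
Therefore $F=\cR_{flat}f$ and $\Phi=\cR_{comp}f$ are related by
\begin{equation}\label{eq:density}
F(T,\tau)=\det(\bbI+T^2)^{-1/2}\,\Phi(L[T,\tau]).
\end{equation}
This is the rule for passing between the flat and the global pictures.
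Accordingly, a function $F$ on $\Symm(n)\times\R^n$ \emph{represents an
element of $\cS(\cAL)$} if \eqref{eq:density} holds for some
$\Phi\in\cS(\cAL)$.

\subsection*{The space $\cS_{flat}$}
Let $\cS_{flat}$ consist of the smooth functions on $\Symm(n)\times\R^n$
whose partial derivatives of all orders are $O\bigl((1+|\tau|)^{-M}\bigr)$
for every $M$, uniformly for $T$ in compact sets. This space is preserved by
differentiation, by multiplication by smooth functions of $T$, and by the
Fourier transform in $\tau$. For invertible $T$ put
\begin{equation}\label{eq:vee}
F^\vee(T,\tau)=|\det T|^{-1}F(T^{-1},-T^{-1}\tau).
\end{equation}

\subsection*{Statement}

\begin{theorem}\label{th:image}
Let $n>1$. For a function $F$ on $\Symm(n)\times\R^n$ the following
conditions are equivalent.

\sm
{\rm a)} $F=\cR_{flat}f$ for some $f\in\cS(\R^{2n})$.

\sm
{\rm b)} $F$ represents an element of $\cS(\cAL)$ and satisfies the
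determinantal system.

\sm
{\rm c)} $F\in\cS_{flat}$, the function $F^\vee$ extends to an element of
$\cS_{flat}$, and $F$ satisfies the equations \eqref{eq:principal}.
\end{theorem}

The equivalence of a) and b) is the theorem of \cite{MMN}. We check the two
routine implications now, and prove c) $\Rightarrow$ a) in
Section~\ref{s:proof}.

\subsection*{Proof of a) $\Rightarrow$ b)}
We may differentiate \eqref{eq:flat} under the integral sign, so $F$ is
smooth. The matrix \eqref{eq:matrix} then acts on $f$ as $pq^t+qp^t$, where
$$
p=(y_1,\dots,y_n,1)^t,\qquad q=(\partial_{x_1},\dots,\partial_{x_n},0)^t .
$$
The entries of $p$ and $q$ commute, and $pq^t+qp^t$ has rank at most $2$.
Thus all $3\times3$ minors annihilate $F$.

It remains to see that $\cR_{comp}f\in\cS(\cAL)$. For $g\in\ASp(2n,\R)$ we
have
$$
\cR_{comp}f(gL)=j(g,L)\,\cR_{comp}(f\circ g)(L),
$$
where $j(g,L)$ is the factor by which $g$ multiplies volumes on $L$. It is a
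smooth function of $g$ and of the direction of $L$. The images of the chart
$L[T,\tau]$ under the group cover $\cAL$, so $\cR_{comp}f$ is smooth.
Differentiating in $g$ at the identity, we get
$$
X\cR_{comp}f=\cR_{comp}(Xf)+c_X\cR_{comp}f,
\qquad Xf\in\cS(\R^{2n}),\quad c_X\in C^\infty(\cL).
$$
Hence $X_1\cdots X_m\cR_{comp}f$ is a finite sum of terms $c\,\cR_{comp}h$
with $c\in C^\infty(\cL)$ and $h\in\cS(\R^{2n})$. Here $c$ is bounded, and
$\cR_{comp}h=O\bigl((1+d)^{-M}\bigr)$ for every $M$.
\hfill$\square$

\subsection*{Proof of b) $\Rightarrow$ c)}
The symplectic map $(x,y)\mapsto(x+by+r,y)$, where $b=b^t$, sends
$L[T,\tau]$ to $L[T+b,\tau+r]$. So $\partial_{t_{kl}}$ and
$\partial_{\tau_k}$ are among the vector fields $X$. Moreover,
$|\tau|\le(1+\|T\|)\,d(L[T,\tau])$. Therefore $\Phi(L[T,\tau])$ lies in
$\cS_{flat}$, and so does $F$. Interchanging $x$ and $y$, we see in the same
way that $\Phi(L^\vee[T,\tau])$ lies in $\cS_{flat}$. For invertible $T$ we
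have $L^\vee[T,\tau]=L[T^{-1},-T^{-1}\tau]$, and \eqref{eq:density} gives
$$
F^\vee(T,\tau)=\det(\bbI+T^2)^{-1/2}\,\Phi(L^\vee[T,\tau]).
$$
The right-hand side is the required extension.
\hfill$\square$

\section{Reconstruction of $f$. Proof of Theorem \ref{th:image}}
\label{s:proof}

\subsection*{Fourier transform along the fibers}
Let $F$ satisfy c). Define $G,G^\vee\in\cS_{flat}$ by
$$
G(T,v)=\int_{\R^n}F(T,\tau)e^{iv^t\tau}\,d\tau,\qquad
G^\vee(T,v)=\int_{\R^n}F^\vee(T,\tau)e^{-iv^t\tau}\,d\tau .
$$
The substitution $\tau=-T\sigma$ in the second integral shows that
\begin{equation}\label{eq:GG}
G^\vee(T,v)=G(T^{-1},Tv)\qquad\text{if }\det T\ne0.
\end{equation}
For $u,v\in\R^n$ with $v\ne0$ consider the symmetric matrix
$$
A(u,v)=|v|^{-2}\bigl(uv^t+vu^t-(u^tv)\,\bbI\bigr).
$$
It satisfies
\begin{equation}\label{eq:A}
A(u,v)\,v=u,\qquad \|A(u,v)\|\le 3|u|/|v|.
\end{equation}
Our candidate for the Fourier transform of $f$ is the smooth function
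$$
\phi(u,v)=G\bigl(A(u,v),v\bigr)\quad\text{on}\quad
\Omega=\{(u,v):\ u\ne0,\ v\ne0\}.
$$
Both $(Tv,v)$ and $(v,Tv)$ lie in $\Omega$ when $(T,v)$ belongs to the dense
open set
$$
U=\{(T,v):\ Tv\ne0\}.
$$

\begin{lemma}\label{l:descent}
On $U$ we have $G(T,v)=\phi(Tv,v)$ and $G^\vee(T,v)=\phi(v,Tv)$.
\end{lemma}

{\sc Proof.} The Fourier transform turns \eqref{eq:principal} into
$$
\bigl(v_l^2\,\partial_{t_{kk}}-v_kv_l\,\partial_{t_{kl}}
+v_k^2\,\partial_{t_{ll}}\bigr)G=0 .
$$
Thus, for fixed $v$, the function $G(\,\cdot\,,v)$ is constant in the
direction of each matrix
$$
S^{kl}=(v_le_k-v_ke_l)(v_le_k-v_ke_l)^t .
$$
Suppose that no $v_k$ is zero. Then the $S^{kl}$ span all symmetric matrices
$S=(s_{kl})$ with $Sv=0$. Indeed, the matrix
$S+\sum_{k<l}\frac{s_{kl}}{v_kv_l}S^{kl}$ is diagonal and annihilates $v$,
so it vanishes. Taking $S=T-A(Tv,v)$, we obtain $G(T,v)=\phi(Tv,v)$. By
continuity this holds on all of $U$.

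For invertible $T$ the second identity follows from the first and
\eqref{eq:GG}. It also extends to $U$ by continuity.
\hfill$\square$

\subsection*{Derivatives of $\phi$}
Call $\psi\in C^\infty(\Omega)$ \emph{admissible} if the function
$\psi(Tv,v)$ on $U$ extends to an element of $\cS_{flat}$. By
Lemma~\ref{l:descent}, both $\phi$ and $(u,v)\mapsto\phi(v,u)$ are
admissible.

\begin{lemma}\label{l:derivative}
The partial derivatives of an admissible function are admissible.
\end{lemma}

{\sc Proof.} Let $H\in\cS_{flat}$ extend $\psi(Tv,v)$. By the chain rule, on
$U$ we have
\begin{align}
\partial_{t_{kk}}H&=v_k\,\psi_{u_k}(Tv,v),\label{eq:chain1}\\
\partial_{v_k}H&=\psi_{v_k}(Tv,v)+\sum_j t_{jk}\,\psi_{u_j}(Tv,v),
\label{eq:chain2}
\end{align}
where subscripts of $\psi$ denote partial derivatives. Since $n>1$, the set
$U$ meets the hyperplane $\{(T,v):v_k=0\}$ in a dense subset of this
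hyperplane. By \eqref{eq:chain1}, $\partial_{t_{kk}}H$ vanishes on the whole
hyperplane. Therefore
$$
\frac{\partial_{t_{kk}}H(T,v)}{v_k}
=\int_0^1(\partial_{v_k}\partial_{t_{kk}}H)(T,v_1,\dots,sv_k,\dots,v_n)\,ds .
$$
The integral is smooth everywhere. It belongs to $\cS_{flat}$: estimate its
derivatives by the right-hand side for $|v_k|\le1$ and by the left-hand side
for $|v_k|\ge1$. By \eqref{eq:chain1} and continuity, it equals
$\psi_{u_k}(Tv,v)$ on $U$. So every $\psi_{u_k}$ is admissible. Then
\eqref{eq:chain2} shows that every $\psi_{v_k}$ is admissible.
\hfill$\square$

\subsection*{End of the proof}
By \eqref{eq:A}, each point of $\Omega$ with $|u|\le|v|$ has the form
$(Tv,v)$ with $\|T\|\le3$. Hence an admissible function is
$O\bigl((1+|v|)^{-M}\bigr)$ on this half of $\Omega$, for every $M$. By
Lemma~\ref{l:derivative}, this applies to all derivatives of $\phi(u,v)$ and
of $\phi(v,u)$. The two halves together give
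\begin{equation}\label{eq:decay}
|\partial^\alpha\phi(u,v)|\le C_{\alpha,M}\,(1+|u|+|v|)^{-M}
\quad\text{on }\Omega,\text{ for all }\alpha,M.
\end{equation}
Now set
$$
f(x,y)=(2\pi)^{-2n}\int_\Omega\phi(u,v)\,e^{-i(v^tx-u^ty)}\,du\,dv .
$$
Since $n>1$, almost every line parallel to a given coordinate axis lies
entirely in $\Omega$. By \eqref{eq:decay} we may therefore differentiate
under the integral sign and integrate by parts as often as we like, without
boundary terms. So any derivative of $f$ times any polynomial is bounded,
that is, $f\in\cS(\R^{2n})$.

By Fourier inversion,
$$
\phi(u,v)=\int_{\R^{2n}}f(x,y)\,e^{i(v^tx-u^ty)}\,dx\,dy
$$
almost everywhere, and by continuity everywhere on $\Omega$. For
$(T,v)\in U$, the substitution $x=Ty+\tau$ gives
$$
\int_{\R^n}\cR_{flat}f(T,\tau)\,e^{iv^t\tau}\,d\tau
=\int_{\R^{2n}}f(x,y)\,e^{iv^t(x-Ty)}\,dx\,dy
=\phi(Tv,v)=G(T,v).
$$
Both ends are continuous in $(T,v)$, so they agree everywhere. Thus
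$\cR_{flat}f$ and $F$ have the same Fourier transform in $\tau$, and
$F=\cR_{flat}f$.
\hfill$\square$

\sm

{\sc Remarks.} a) The condition on $F^\vee$ cannot be omitted. The function
$F=e^{-|\tau|^2}$ lies in $\cS_{flat}$ and solves the determinantal system,
but $F^\vee(T,0)=|\det T|^{-1}$ is unbounded near $T=0$.

\sm

b) The assumption $n>1$ cannot be omitted either. For $n=1$ there are no
equations. Take $\phi(u,v)=u^3(u^2+v^2)^{-1}e^{-u^2-v^2}$. Both $\phi(tv,v)$
and $\phi(v,tv)$ extend to elements of $\cS_{flat}$, so the corresponding
$F$ satisfies c). It does not satisfy a), because $\phi$ is not
differentiable at the origin.

\end{document}
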